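\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\KK}{\mathscr K}
\newcommand{\U}{\mathbb U}
\newcommand{\UO}{\widetilde{\mathbb U}}
\newcommand{\bb}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Integral Schur--Weyl duality in types $B$ and $D$]{BMW algebras, leading words and integral Schur--Weyl duality in types $B$ and $D$}
\author{Claude}
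\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative ground rings over which Schur--Weyl duality holds between the Birman--Murakami--Wenzl algebras $\bb_n(q^{N-1},q)$ and the quantum orthogonal group in dimension $N$. The duality holds for all $n$ if and only if $1+q^j$ is invertible for every $j\equiv N\pmod 2$ with $0<j\le N$. The Birman--Murakami--Wenzl algebra is the full centralizer in a given degree $n$ if and only if this condition holds for those $j$ with $j\le 2n-N$. Together with Hu's theorem in type $C$, where no condition is needed, this answers a question of Lehrer and Zhang for all classical types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N,n$ be positive integers, let $K$ be a commutative ring and let $\zeta\in K$ be a unit. Lusztig's integral form of the quantized enveloping algebra of $\mathfrak{gl}_N$, specialized at $q=\zeta$, acts on $(K^N)^{\otimes n}$. So does the Hecke algebra of $\mathfrak S_n$, and the image of each algebra is the full centralizer of the other (see \cite{DPS}). In the other classical types the Hecke algebra is replaced by a Birman--Murakami--Wenzl (BMW) algebra $\bb_n(r,q)$. The resulting duality is well understood over a field of rational functions. Lehrer and Zhang \cite{LZ1} raised the question of what happens over other ground rings, and Hu answered it in the symplectic case.

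\begin{thm}[\cite{Hu}]\label{thmHu}
Over every commutative $\Z[q,q^{-1}]$-algebra $K$, the images of $\bb_n(-q^{2m+1},q)$ and of Lusztig's form of $\U_q(\mathfrak{sp}_{2m})$ in $\End_K((K^{2m})^{\otimes n})$ are each other's centralizers.
\end{thm}

The purpose of this paper is to settle the remaining types $B$ and $D$. The direct analogue of Theorem \ref{thmHu} turns out to be false, even over $\C$, and we find the exact condition under which it is true.

From now on $N\ge3$ and $m=\lfloor N/2\rfloor$. We set
$$
\A:=\Z[q^{\pm1}]\quad(N\text{ even}),\qquad \A:=\Z[q^{\pm1/2},(1+q)^{-1}]\quad(N\text{ odd}),
$$
and let $F$ be the fraction field of $\A$. Inverting $1+q$ for odd $N$ is unavoidable: over a field in which $q=-1$ the natural module is reducible, so the duality fails already for $n=1$. For a commutative $\A$-algebra $K$, we write $\zeta$ for the image of $q$, $\U_K$ for Lusztig's form of $\U_q(\mathfrak{so}_N)$ over $K$, and $V_K$ for its natural module. As in \cite{LZ1}, the quantum orthogonal group is $\UO_K:=\U_K\rtimes\langle\sigma\rangle$ for even $N$, where $\sigma$ is the diagram automorphism. For odd $N$ the additional generator would act on tensor space by a scalar, so we put $\UO_K:=\U_K$. Let $\bb_{n,K}$ be the BMW algebra $\bb_n(\zeta^{N-1},\zeta)$ over $K$. The two commuting actions give homomorphisms
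$$
\varphi:\bb_{n,K}\to\End_{\UO_K}\bigl(V_K^{\otimes n}\bigr),\qquad
\psi:\UO_K\to\End_{\bb_{n,K}}\bigl(V_K^{\otimes n}\bigr).
$$
We first recall what is known about them.

\begin{thm}[\cite{Ha,LR,LZ1,LZ2}]\label{generic}
If $K=F$, then $\varphi$ and $\psi$ are surjective. The $\UO_F$-modules $V_F^{\otimes n}$, and tensor products of their summands, decompose in the same way as for $O_N(\C)$. The map $\varphi$ is injective if and only if $n\le N$.
\end{thm}

For $\zeta=1$, the duality between the Brauer algebra and the orthogonal group holds over infinite fields of odd characteristic (\cite{dCP}, \cite{DH}). In characteristic $2$ there are orthogonal invariants which do not come from the quadratic form (\cite{DF}). For general $\zeta$, Rui and Song \cite{RS} adapted Hu's argument to show that $\varphi$ is bijective over a field in the range $n<m$. The presentations by webs in \cite{BW} and \cite{BER} are established over $\C(q)$ and, in the first case, also over $\C$ at $q=1$.

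Define
$$
P_{N,n}(q):=\prod_{N/2<k\le\min(n,N)}\bigl(1+q^{2k-N}\bigr),\qquad P_N(q):=P_{N,N}(q).
$$
Thus $P_N(q)=(1+q^N)(1+q^{N-2})\cdots$, ending with $1+q$ or $1+q^2$. Our main results are the following two theorems.

\begin{thm}\label{main1}
Let $K$ be a commutative $\A$-algebra and $n\ge1$. Then
$$\varphi(\bb_{n,K})=\End_{\UO_K}\bigl(V_K^{\otimes n}\bigr)$$
if and only if $P_{N,n}(\zeta)$ is a unit of $K$.
\end{thm}

\begin{thm}\label{main2}
Let $K$ be a commutative $\A$-algebra in which $P_N(\zeta)$ is a unit. Then, for every $n\geq 1$,
$$\psi(\UO_K)=\End_{\bb_{n,K}}\bigl(V_K^{\otimes n}\bigr).$$
\end{thm}

Since $P_{N,n}$ divides $P_N$, with equality for $n\ge N$, we obtain the answer to the question above.

\begin{cor}\label{maincor}
For a commutative $\A$-algebra $K$ the following are equivalent:
\begin{enumerate}
\item $\varphi$ and $\psi$ are surjective for all $n$;
\item $\varphi$ and $\psi$ are surjective for some $n\ge N$;
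\item $P_N(\zeta)$ is a unit of $K$.
\end{enumerate}
\end{cor}

Over a field of characteristic different from $2$, the duality therefore holds unless $\zeta$ is a primitive $2j$th root of unity with $j\le N$ and $j\equiv N\pmod2$. In particular it holds at every root of unity of odd order. The smallest counterexample has $N=n=3$ and $\zeta=e^{\pi i/3}\in\C$. For $\zeta=1$ the condition is that $2$ be invertible.

One finer question is left open. When $P_N(\zeta)$ is not a unit, we do not determine the individual degrees in which $\psi$ alone is surjective. Remark \ref{psifail} shows that $\psi$ can fail to be surjective in a degree where $\varphi$ is bijective.

Our method differs from that of \cite{Hu}, which rests on symplectic bideterminants and on a reduction to large rank. To prove Theorem \ref{main1} we attach to each tensor a leading word. The leading word of an invariant is a path in the dominant chamber, and we realize each such path by a combination of tangles, one column at a time. Triangular constructions indexed by paths are familiar from Elias's light ladders \cite{El}. The point here is to carry one out inside the BMW algebra with exact control of denominators. A column of height $k>N/2$ costs the factor $1+q^{2k-N}$. When this factor vanishes, the parameters of the BMW algebra are also those of $\mathfrak{sp}_{2k-2}$, and the symplectic Pfaffian relation shows that the cost cannot be avoided. Theorem \ref{main2} is deduced from Theorem \ref{main1} by means of tilting modules.

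The paper is organized as follows. Section 2 fixes notation and introduces leading words. In Section 3 we construct integral multiples of antisymmetrizers and compute the coefficients we need. Sections 4 and 5 contain the two directions of Theorem \ref{main1}. Theorem \ref{main2} is proved in Section 6, where we also show that the orthogonal $q$-Schur algebra is stable under base change once $P_N$ is inverted.

\section{Tensor space and quantized enveloping algebras of types $B$ and $D$}

In this section we describe the action on tensor space and find the restrictions satisfied by the leading word of a highest weight vector.

Let $\eps_1,\dots,\eps_m$ be orthonormal. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$ for $i<m$, together with $\alpha_m=\eps_m$ for odd $N$ and $\alpha_m=\eps_{m-1}+\eps_m$ for even $N$. Put $\rho=\sum_i(N/2-i)\eps_i$. We call $1,\dots,N$ \emph{letters} and set $i':=N+1-i$. Let $\wt(i)=\eps_i=-\wt(i')$ for $i\le m$, and let $\wt(m+1)=0$ if $N$ is odd. For $0\le k\le N$ put
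$$\omega_k:=\wt(1)+\dots+\wt(k),\qquad\text{so that}\quad\omega_k=\omega_{N-k}.$$

The algebra $\U_\A$ is generated by the divided powers $e_i^{(a)},f_i^{(a)}$ and by $k_i^{\pm1}$, where $k_i$ acts on the weight $\mu$ by $q^{(\alpha_i,\mu)}$. We use the coproduct $e_i\mapsto e_i\otimes1+k_i\otimes e_i$, $f_i\mapsto1\otimes f_i+f_i\otimes k_i^{-1}$ of \cite{Lu}. The natural module $V$ has a basis $v_1,\dots,v_N$ with $v_i$ of weight $\wt(i)$. In terms of matrix units (cf.\ \cite[Section 2]{RS}),
$$e_i=E_{i,i+1}-E_{(i+1)',i'},\qquad f_i=E_{i+1,i}-E_{i',(i+1)'}\qquad(i<m).$$
For odd $N$ we have
$$e_m=E_{m,m+1}-q^{-1/2}E_{m+1,m'},\quad f_m=(q^{1/2}+q^{-1/2})(E_{m+1,m}-q^{1/2}E_{m',m+1}).$$
For even $N$, the group-like element $\sigma$ interchanges $v_m$ and $v_{m'}$ and fixes the other $v_i$, and $e_m=\sigma e_{m-1}\sigma$, $f_m=\sigma f_{m-1}\sigma$. On weights, $\sigma$ changes the sign of the last coordinate.

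For any finite set of weights and any $\mu$ in it, some element $1_\mu\in\U_\A$ acts as $1$ on the weight $\mu$ and as $0$ on the other weights of the set. This is the argument of \cite[Lemma 2.3]{Hu}: for $|a|\le d$, the product of Gaussian binomials $\genfrac[]{0pt}{1}{a-1}{d}\genfrac[]{0pt}{1}{a+d}{d}$ equals $(-1)^d\delta_{a,0}$. In particular, invariant tensors have weight $0$.

A \emph{maximal vector} is a nonzero weight vector killed by all $e_i^{(a)}$ with $a\ge1$. For a word $w=w_1\cdots w_s$ put $v_w=v_{w_1}\otimes\cdots\otimes v_{w_s}$ and $\wt(w)=\sum_t\wt(w_t)$. Given a weight $\mu$, let $<_\mu$ be the usual order on letters, except that $m$ and $m'$ are interchanged when $N$ is even and $\mu_m<0$. We order the words of a fixed length and weight totally, as follows. If $t$ is the last position at which $w$ and $\hat w$ differ, then
$$w<\hat w\iff w_t<_\mu\hat w_t,\qquad\text{where }\mu=\wt(w_1\cdots w_t)=\wt(\hat w_1\cdots\hat w_t).$$
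The \emph{leading word} of a nonzero weight vector is the largest $w$ such that $v_w$ occurs in it. The vector is \emph{monic} if this $v_w$ has coefficient $1$.

A word is \emph{admissible} if all its initial segments have dominant weight and, for odd $N$, each letter $m+1$ is preceded by an initial segment whose weight $\mu$ has $\mu_m>0$. For even $N$, a word is \emph{normal} if the last of its letters belonging to $\{m,m'\}$, when there is one, is $m'$. For odd $N$ all words are normal.

\begin{lem}\label{lead}
Let $K$ be a commutative $\A$-algebra and let $x=\sum_ix_i\otimes v_i\in V_K^{\otimes s}$ be a maximal vector of weight $\mu$.
\begin{enumerate}
\item If $j$ is the largest letter with $x_j\ne0$, for the usual order or for $<_\mu$, then $x_j$ is maximal.
\item The leading word of $x$ is admissible.
\item If $N$ is even, $\mu_m=0$ and $\sigma x\in K^\times x$, then the leading word of $x$ is normal.
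\end{enumerate}
\end{lem}

\begin{proof}
Each $e_i$ moves letters downwards in both orders. Hence the coefficient of $v_j$ in $e_i^{(a)}x$ is $e_i^{(a)}x_j$, which gives (1).

For (2) we use the following fact.
\begin{itemize}
\item[$(*)$] If $u$ has weight $\nu$ with $\langle\nu,\alpha_i^\vee\rangle=-d<0$, and $e_i^{(a)}u=0$ for all $a\ge d$, then $u=0$.
\end{itemize}
Indeed, Lusztig's symmetry attached to $i$ is an automorphism of the integral tensor space (\cite[5.2]{Lu}). On the weight $\nu$ it is an $\A$-combination of the operators $f_i^{(a)}e_i^{(a+d)}$, by the commutation formula for divided powers.

By $(*)$, $\mu$ is dominant. By (1) and induction on $s$, it remains to exclude the case where $N$ is odd, $j=m+1$ and $\mu_m=0$. In that case the coefficient of $v_m$ in $e_m^{(a)}x$ is $e_m^{(a)}x_m$ plus a unit multiple of $e_m^{(a-1)}x_{m+1}$. Taking $a\ge2$ gives $e_m^{(a)}x_m=0$. As $\langle\mu-\eps_m,\alpha_m^\vee\rangle=-2$, we get $x_m=0$ from $(*)$. Now $a=1$ gives $x_{m+1}=0$, a contradiction.

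For (3), let $w$ be the leading word. Then $\sigma w$ also occurs in $x$. If $w\ne\sigma w$, the last position where they differ is the last occurrence of $m$ or $m'$. The initial segment ending there has a weight with last coordinate $0$, so the usual order applies. Thus $w>\sigma w$ forces that letter of $w$ to be $m'$.
\end{proof}

\section{BMW algebras and quantum exterior powers}

In this section we recall the action of tangles on tensor space, and then use Jucys--Murphy operators to study the exterior powers of $V$. We write
$$[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad\{a\}=q^{a/2}+q^{-a/2},$$
and $\doteq$ means equality up to a unit of $\A$. For $a\equiv N\pmod2$ we have $\{a\}\doteq1+q^a$. For tensors $X$ and $x$, the notation $X\equiv x\otimes v_j$ means that $X-x\otimes v_j$ is a sum of terms $x_i\otimes v_i$ with $i<j$ in the usual order.

Let $\KK$ be the Kauffman category with parameters $q,r,\delta$, where $r-r^{-1}=(q-q^{-1})(\delta-1)$. The module $\KK(s,s')$ is spanned by framed tangles from $s$ to $s'$ points. A crossing $T$ and a cup-cap $E$ satisfy $T-T^{-1}=(q-q^{-1})(1-E)$, a curl equals $r^{\pm1}$ with $TE=r^{-1}E$, and a circle equals $\delta$. By \cite{MW}, $\KK(n,n)$ is the BMW algebra, with its usual generators $T_i,E_i$, and it is free of rank $(2n-1)!!$ over any ground ring. We take $r=q^{N-1}$ and $\delta=[N-1]+1$.

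Put $\theta_i=q^{(\rho,\wt(i))}$ and
\begin{equation}\label{R}
\begin{gathered}
c=\sum_i\theta_i^{-1}v_i\otimes v_{i'},\qquad b(v_i\otimes v_j)=\delta_{i,j'}\theta_j,\\
\begin{aligned}
\beta={}&\sum_{i,j}q^{(\wt(i),\wt(j))}E_{i,j}\otimes E_{j,i}\\
&+(q-q^{-1})\sum_{i<j}\bigl(E_{i,i}\otimes E_{j,j}-\theta_i^{-1}\theta_jE_{i,j'}\otimes E_{i',j}\bigr).
\end{aligned}
\end{gathered}
\end{equation}
Then $\beta$ is the braiding of $V$. Sending the crossing, cup and cap to $\beta$, $c$ and $b$ defines a monoidal functor from $\KK$ to $\UO$-modules (\cite{FRT,Ha,LR}), which on $\KK(n,n)$ is $\varphi$. We call the maps in its image \emph{tangle operators}, and the image of $\KK(0,s)$ in $V^{\otimes s}$ consists of the \emph{tangle vectors}. Bending strands with $c$ and $b$ shows that
\begin{equation}\label{bend}
\text{$\varphi$ is surjective}\iff\text{every $\UO_K$-invariant of $V_K^{\otimes2n}$ is a tangle vector.}
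\end{equation}

We need two standard properties of the braiding (\cite[Chapter 32]{Lu}, \cite{LR}). First, the inverse braiding of two tensor powers maps a product of weight vectors $x\otimes x'$ to
\begin{equation}\label{tri}
q^{-(\wt x,\wt x')}x'\otimes x+\sum u^-x'\otimes u^+x,
\end{equation}
where the $u^\pm$ have nonzero degree in the positive and negative parts of $\U_F$. Let $\beta_i$ denote $\beta$ acting in positions $i,i+1$. On $V^{\otimes s}\otimes V$ define
$$L:=(\beta_s\cdots\beta_1\beta_1\cdots\beta_s)^{-1},\qquad J:=\frac{q^2L-1}{q^2-1}.$$
By the skein relation, $L-1$ is $q-q^{-1}$ times a tangle operator. Hence $J$ is a tangle operator over $\A$. Applying \eqref{tri} twice, we get
\begin{equation}\label{Llead}
L(x\otimes v_j)\equiv q^{-2(\nu,\wt(j))}x\otimes v_j\qquad\text{if $x$ is maximal of weight $\nu$.}
\end{equation}
Second, let $X\subset V_F^{\otimes s}$ be a simple $\U_F$-module of highest weight $\nu$. Then $L$ preserves $X\otimes V_F$ and acts on its summand of highest weight $\mu$ by $q^{\chi(\nu)+\chi(\eps_1)-\chi(\mu)}$, where $\chi(\nu)=(\nu,\nu+2\rho)$.

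We also record a consequence of the formula for $c$. If a linear map $\Theta$ kills $x\otimes v_i$ for all $i<j$, then
\begin{equation}\label{cup}
(\Theta\otimes1)(x\otimes c)\equiv\theta_j^{-1}\,\Theta(x\otimes v_j)\otimes v_{j'}.
\end{equation}

We now work over $F$. Put $\Lambda^0=F$ and $\Lambda^1=V_F$. For $2\le k\le N$, Theorem \ref{generic} gives a decomposition into pairwise non-isomorphic, absolutely simple $\UO_F$-modules
\begin{equation}\label{dec}
\Lambda^{k-1}\otimes V_F=\Lambda^k\oplus\bar\Lambda^{k-2}\oplus H_k,\qquad\bar\Lambda^{k-2}\cong\Lambda^{k-2}.
\end{equation}
This defines $\Lambda^k\subset V_F^{\otimes k}$, the analogue of the $k$th exterior power. The module $H_k$ has highest weight $\omega_{k-1}+\eps_1$. As a $\U_F$-module, $\Lambda^k$ is simple of highest weight $\omega_k$ unless $k=N/2$, when it is the sum of two simple modules of highest weights $\omega_m$ and $\sigma\omega_m$. Let $p_k$ and $\bar p_k$ be the projections onto the first two summands of \eqref{dec}, and let $p_1=1$. Since $\chi(\omega_k)=k(N-k)$, the operator $L$ acts on the three summands by $q^{2k-2}$, $q^{2(N-k+1)}$ and $q^{-2}$. Therefore
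\begin{equation}\label{J}
J=q^{k-1}[k]\,p_k+q^{N-k+1}[N-k+2]\,\bar p_k\qquad\text{on }\Lambda^{k-1}\otimes V_F.
\end{equation}

The quantum dimension $d_k$ of $\Lambda^k$ is the $k$th elementary symmetric function of the $\theta_i^2$, that is, of $q^{N-2},q^{N-4},\dots,q^{2-N}$ and $1$. Hence
$$d_k=\genfrac[]{0pt}{0}{N-1}{k}+\genfrac[]{0pt}{0}{N-1}{k-1}=\genfrac[]{0pt}{0}{N}{k}\frac{\{N-2k\}}{\{N\}}.$$
For $1\le k<N$ consider the homomorphisms
$$g_k:\Lambda^{k-1}\to\Lambda^k\otimes V_F,\ \ x\mapsto(p_k\otimes1)(x\otimes c),\qquad h_k=1\otimes b:\Lambda^k\otimes V_F\to\Lambda^{k-1}.$$
The scalar $h_kg_k$ is the partial quantum trace of $p_k$. Taking the full quantum trace gives
\begin{equation}\label{hg}
h_kg_k=\frac{d_k}{d_{k-1}}=\frac{[N-k+1]\{N-2k\}}{[k]\{N-2k+2\}},\qquad\text{and so}\qquad\bar p_{k+1}=\frac{d_{k-1}}{d_k}\,g_kh_k.
\end{equation}

Recursions for the antisymmetrizers of the BMW algebra are known (see \cite{HS}). We need the following integral form.

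\begin{lem}\label{Ak}
For $1\le k\le N$ there is a tangle operator $A_k$ over $\A$ which acts on $\Lambda^{k-1}\otimes V_F$ as $[k]\{N-2k+2\}\,p_k$.
\end{lem}

\begin{proof}
Take $A_1=\{N\}$. For $k\ge2$, induction and \eqref{hg} show that $(A_{k-1}\otimes1)(1\otimes cb)$ acts on $\Lambda^{k-1}\otimes V_F$ as
$$[k-1]\{N-2k+4\}\,g_{k-1}h_{k-1}=[N-k+2]\{N-2k+2\}\,\bar p_k.$$
In view of \eqref{J}, we may take
\[A_k=q^{1-k}\Bigl(\{N-2k+2\}J-q^{N-k+1}(A_{k-1}\otimes1)(1\otimes cb)\Bigr).\qedhere\]
\end{proof}

Next we choose maximal vectors $z_k\in\Lambda^k$ of weight $\omega_k$. Put $z_0=1$, $z_1=v_1$ and
$$z_k:=J(z_{k-1}\otimes v_k)\qquad(2\le k\le N-m).$$
In this range $(\omega_{k-1},\wt(k))=0$ and $\omega_k$ is not a weight of $\Lambda^{k-2}$. So \eqref{Llead} and \eqref{J} give
\begin{equation}\label{low}
z_k=q^{k-1}[k]\,p_k(z_{k-1}\otimes v_k)\equiv z_{k-1}\otimes v_k\qquad(1\le k\le N-m).
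\end{equation}
For $i<k\le N-m$, the weight of $z_{k-1}\otimes v_i$ has a coordinate equal to $2$, so this vector lies in $H_k$ and is killed by $J$ and $p_k$. By \eqref{cup} we deduce
\begin{equation}\label{glead}
g_l(z_{l-1})\equiv\theta_l^{-1}q^{1-l}[l]^{-1}\,z_l\otimes v_{l'}\qquad(1\le l\le m).
\end{equation}

If $N$ is even, then $\sigma z_k=z_k$ for $k<m$, and we put
$$y:=(1+q^2)^{-1}J(z_m\otimes v_{m'}).$$
This vector has weight $\omega_{m-1}$ and lies in $\Lambda^{m+1}\oplus\bar\Lambda^{m-1}$. It also lies in $\U_Fz_m\otimes V_F$, and $\sigma\omega_m$ is not a weight of $\U_Fz_m$, so the coefficient of $v_m$ in $y$ vanishes. Together with \eqref{Llead} this gives
\begin{equation}\label{y}
y\equiv z_m\otimes v_{m'},\qquad\sigma y\equiv\sigma z_m\otimes v_m.
\end{equation}
Thus $y$ and $\sigma y$ span the space of maximal vectors of weight $\omega_{m-1}$ in $\Lambda^m\otimes V_F$. The $\sigma$-fixed vector $y+\sigma y$ lies in $\bar\Lambda^{m-1}$, and $z_{m+1}:=y-\sigma y$ lies in $\Lambda^{m+1}$. By \eqref{glead} we have $g_m(z_{m-1})\doteq[m]^{-1}(y+\sigma y)$, whence
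\begin{equation}\label{ysum}
(A_m\otimes1)(z_{m-1}\otimes c)\doteq\{2\}(y+\sigma y).
\end{equation}

Finally, let $N$ be arbitrary and $m+2\le k\le N$. Then $\Lambda^{k-1}$ is simple over $\U_F$. By Lemma \ref{lead}(1) we may normalize the maximal vector $z_k$ of $\Lambda^k$ by $z_k\equiv z_{k-1}\otimes v_k$.

\begin{lem}\label{wigner}
Let $x\in V_F^{\otimes s}$ be maximal of weight $\omega_l$, where $1\le l<N/2$. Let $\pi$ be the projection of $\U_Fx\otimes V_F$ onto its unique summand of highest weight $\omega_{l-1}$. Then $\pi(x\otimes v_i)=0$ for $i<l'$, and
$$\pi(x\otimes v_{l'})\doteq\frac{\{N-2l+2\}}{[N-l+1]\{N-2l\}}\,x^-,$$
where $x^-$ is maximal and $x^-\equiv x\otimes v_{l'}$. In particular, for $m+2\le k\le N$,
\begin{equation}\label{key}
A_k(z_{k-1}\otimes v_i)=0\quad(i<k),\qquad A_k(z_{k-1}\otimes v_k)\doteq\{2k-N\}\,z_k.
\end{equation}
\end{lem}

\begin{proof}
For $i<l'$ the weight of $x\otimes v_i$ is strictly greater than $\omega_{l-1}$, so $\pi$ kills it. Since $\U_Fx\cong\Lambda^l$, we may assume that $x=z_l$ and $\pi=\bar p_{l+1}$. By \eqref{low}, $h_l(z_l\otimes v_{l'})\doteq z_{l-1}$. The formula now follows from \eqref{hg} and \eqref{glead}. For \eqref{key}, take $x=z_{k-1}$ and $l=N-k+1$. Then $l'=k$, $\pi=p_k$ and $x^-=z_k$, and the denominator is the scalar $[k]\{N-2k+2\}$ of Lemma \ref{Ak}.
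\end{proof}

\section{Proof of Theorem \ref{main1} in the case where $P_{N,n}(\zeta)$ is a unit}

In this section we realize every normal admissible word of length $2n$ and weight $0$ as the leading word of a monic tangle vector. All tensors and tangle operators are taken over
$$R:=\A[P_{N,n}(q)^{-1}]\subset F.$$

For weight vectors $x,x'$ in arbitrary tensor powers of $V_R$, we write
$$x\ar{j}x'\qquad\text{if $\tau x\equiv x'\otimes v_j$ for some tangle operator $\tau$.}$$
For a word $u=u_1\cdots u_s$, we write $x\ar{u}x'$ if there is a chain $x\ar{u_s}\cdots\ar{u_1}x'$. Equivalently, some $\tau x$ equals $x'\otimes v_u$ plus terms $x_{\hat u}\otimes v_{\hat u}$ in which $\hat u$ is smaller than $u$, in the usual order, at the last position where they differ. Hence, for fixed $x$ and $u$, the possible $x'$ are closed under $R$-linear combinations and under tangle operators. If $x$ is maximal and $x'\ne0$, then all members of the chain are maximal, by Lemma \ref{lead}(1). Moreover, for weight vectors $a,a'$,
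\begin{equation}\label{tensor}
x\ar{j}x'\quad\Longrightarrow\quad a\otimes x\otimes a'\ar{j}a\otimes x'\otimes a'.
\end{equation}
To see this, apply $1\otimes\tau\otimes1$, move the last factor of $\tau x$ past $a'$ by the inverse braiding, and use \eqref{tri}.

\begin{lem}\label{arrows}
The vectors $z_k$ with $k\le\min(n,N)$ are defined over $R$. For such $k\ge1$, other than $k=N/2+1$, we have
$$z_k\ar{k}z_{k-1},\qquad z_{k-1}\ar{k'}z_k.$$
If $N$ is even and $n>m$, then $y$ is defined over $R$ and
$$y\ar{m'}z_m,\qquad\sigma y\ar{m}\sigma z_m,\qquad z_m\ar{m}y,\qquad z_m\ar{m}\sigma y.$$
\end{lem}

\begin{proof}
Integrality follows by induction from the definitions of $z_k$ and $y$ and from \eqref{key}. The arrow $z_k\ar{k}z_{k-1}$ and the arrows starting at $y$ and $\sigma y$ are given by the identity operator. The arrow $z_{k-1}\ar{k'}z_k$ follows from \eqref{cup}, with $\Theta=J$ if $k\le N-m$ and with $\Theta=A_k$ if $k\ge m+2$. In the second case we use that $\{2k-N\}$ is a unit of $R$.

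Since $J$ kills $z_m\otimes v_i$ for $i\le m$, \eqref{cup} also gives $z_m\ar{m}y$. From $z_m\ar{m}z_{m-1}$ and \eqref{ysum} we get $z_m\ar{m}y+\sigma y$. Subtracting gives the last arrow.
\end{proof}

In type $D$ a column may leave height $m$ and come back with either sign. The next lemma deals with this without dividing by $2$.

\begin{lem}\label{excursion}
Let $N$ be even and $n>m$. Let $u$ be a word of weight $0$ such that, for every initial segment $\hat u$, we have $\omega_{m-1}+\wt(\hat u)=\omega_l$ for some $l$ with $\max(0,N-n)\le l\le m-1$. Then
$$z_m\ar{um}y\qquad\text{and}\qquad z_m\ar{um}\sigma y.$$
\end{lem}

\begin{proof}
The elements $a\in R$ such that $z_m\ar{um}ay$ and $z_m\ar{um}a\,\sigma y$ form an ideal $I$. We must show that $I=R$.

\smallskip\noindent\emph{Step 1.} By Lemma \ref{arrows}, we can follow $u$ through the vectors $z_l$ or through the vectors $z_{N-l}$. This gives
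$$z_m\ar{m}z_{m-1}\ar{u}z_{m-1},\qquad z_m\ar{m}z_{m+1}\ar{u}z_{m+1}=y-\sigma y.$$
By \eqref{ysum}, the first chain yields $z_m\ar{um}y+\sigma y$. Hence $2\in I$.

\smallskip\noindent\emph{Step 2.} Let $x$ be any maximal vector over $R$ of weight $\omega_l$, where $\max(0,N-n)<l\le m-1$. The eigenvalues of $L$ on \eqref{dec}, with $k=l+1$, show that $\Theta=(L-q^{2l})J$ acts on $\U_Fx\otimes V_F$ as
$$(q^{2(N-l)}-q^{2l})\,q^{N-l}[N-l+1]\,\pi.$$
By Lemma \ref{wigner}, $\Theta(x\otimes v_{l'})\doteq(q^{N-2l}-1)\{N-2l+2\}\,x^-$. As $N-l+1\le n$, the factor $\{N-2l+2\}$ is a unit of $R$. So \eqref{cup} gives
\begin{equation}\label{valley}
x\ar{l'l}(q^{N-2l}-1)\,x.
\end{equation}

Deleting the two letters next to a local minimum of the path defined by $u$ gives a shorter word of the same kind. Thus $u$ arises from the empty word by repeatedly inserting $l'l$ at a point of weight $\omega_l$, with $l$ in the above range. Start with the arrows $z_m\ar{m}y$ and $z_m\ar{m}\sigma y$, and insert \eqref{valley} into the chains accordingly. We find that $I$ contains a product of elements $q^{N-2l}-1$. Each of them is congruent modulo $2$ to the unit $q^{N-2l}+1$. By Step 1, $I=R$.
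\end{proof}

We now split an admissible word $w$ of length $s$ into columns. Let $\mu(t)=\wt(w_1\cdots w_t)$, and let $l_1(t)\ge l_2(t)\ge\cdots$ be the column heights of the partition obtained from $\mu(t)$ by taking the absolute value of the last coordinate. A letter of nonzero weight changes exactly one height by $\pm1$, and we say that it \emph{belongs} to that column.

For odd $N$, the letters $m+1$ are declared to belong to the first column. They occur only when $l_1(t)=m$. In this case we put $k(t)=l_1(t)$ or $k(t)=N-l_1(t)$, according as $w_1\cdots w_t$ contains an even or an odd number of letters $m+1$. Then $k(t)$ changes by $\pm1$ at the letters of the first column, and at no others.

For a partition $\nu$ with column heights $l_1,l_2,\ldots\le m$, put $z_\nu:=z_{l_1}\otimes z_{l_2}\otimes\cdots$.

\begin{lem}\label{realize}
Let $w$ be an admissible word.
\begin{enumerate}
\item If $w$ is normal, of length $2n$ and of weight $0$, then $w$ is the leading word of a monic tangle vector.
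\item Suppose that $N$ is even and that $w$ has length $n$, has weight $\nu$ and contains neither $m$ nor $m'$. Then $w$ is the leading word of a monic vector $\tau z_\nu$, where $\tau$ is a tangle operator.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the length of $w$. We shall find vectors $x(t)$ of weight $\mu(t)$, with $x(0)=1$, such that
\begin{equation}\label{step}
\begin{cases}
\sigma x(t)\ar{\sigma w_t}\sigma x(t-1)&\text{if $N$ is even and $\mu(t)_m<0$,}\\
x(t)\ar{w_t}x(t-1)&\text{otherwise.}
\end{cases}
\end{equation}
Since $\sigma$ commutes with tangle operators, \eqref{step} says that a tangle operator maps $x(t)$ to $x(t-1)\otimes v_{w_t}$ plus terms whose last letter is smaller for $<_{\mu(t)}$. By induction on $t$, some tangle operator then maps $x(s)$ to a monic vector with leading word $w$. It suffices to arrange that $x(s)=1$ in (1) and $x(s)=z_\nu$ in (2).

We take $x(t)=x_1(t)\otimes x_2(t)\otimes\cdots$, where $x_a(t)$ changes only at the letters belonging to column $a$. By \eqref{tensor}, it is enough to check \eqref{step} for the factor that changes. Call $x_a(t)$ \emph{standard} if it equals $z_{l_a(t)}$, with $z_m$ replaced by $\sigma z_m$ when $\mu(t)_m<0$. All heights are at most $n$. So Lemma \ref{arrows} gives \eqref{step} for every step between standard vectors at a letter of nonzero weight, with one exception. The exception is the step from $x_a(t)=z_{m-1}$ to $x_a(t-1)=\sigma z_m$ when $\mu(t)_m=0$, and this forces $a=1$. We therefore take $x_a(t)$ standard for all $a\ge2$. In (2) we take $x_1(t)$ standard as well, and we are done. It remains to choose $x_1(t)$ in (1).

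\smallskip\noindent\emph{Case 1.} $N$ is odd. Since $w$ has even length and weight $0$, it contains an even number of letters $m+1$. Hence $k(0)=k(2n)=0$, and so $k(t)\le n$ for all $t$. Take $x_1(t)=z_{k(t)}$. Then Lemma \ref{arrows} gives \eqref{step}.

\smallskip\noindent\emph{Case 2.} $N$ is even. Call an interval $(t_0,t_1)$ with $t_1>t_0+1$ an \emph{excursion} if $l_1(t_0)=l_1(t_1)=m$ and $l_1(t)<m$ in between. Outside the interiors of the excursions take $x_1(t)$ standard. There the exceptional step could only occur at the last descent from height $m$, and this is ruled out because $w$ is normal.

Consider an excursion, and let $l$ be its minimal height. The first column has at least $2m+2(m-l)$ letters, so $l\ge N-n$. Its letters in $(t_0,t_1]$ form a word $iuj$ with $i,j\in\{m,m'\}$ and with $u$ as in Lemma \ref{excursion}. If $x_1(t_1)=z_m$, then $j=m$. According as $x_1(t_0)$ is $z_m$ or $\sigma z_m$, we let $x_1(t)$ run through the chain
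$$z_m\ar{um}y\ar{m'}z_m\qquad\text{or}\qquad z_m\ar{um}\sigma y\ar{m}\sigma z_m.$$
If $x_1(t_1)=\sigma z_m$, we apply $\sigma$ to the members of one of these chains. The first step then satisfies the first line of \eqref{step}, as it should. The middle arrows remain valid because their letters are not $m$ or $m'$, and the two possible last arrows are interchanged. So \eqref{step} holds throughout.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1} in the case where $P_{N,n}(\zeta)$ is a unit.}
Here $K$ is an $R$-algebra. Let $x\in V_K^{\otimes2n}$ be a nonzero $\UO_K$-invariant. By Lemma \ref{lead}, its leading word is normal and admissible. Subtracting a multiple of the tangle vector of Lemma \ref{realize}(1), we obtain either $0$ or an invariant with a smaller leading word. By induction $x$ is a tangle vector, and \eqref{bend} applies.\qed

\section{Proof of Theorem \ref{main1} in the case where $P_{N,n}(\zeta)$ is not a unit}

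In this section we show that each factor of $P_{N,n}$ is a genuine obstruction, by comparison with the symplectic case.

Let $p\ge1$. In \eqref{R} take $2p$ letters and replace the $\theta_i$ by
\begin{equation}\label{sp}
\theta_i=q^{p+1-i},\qquad\theta_{i'}=-q^{-(p+1-i)}\qquad(1\le i\le p).
\end{equation}
This gives the functor attached to $\mathfrak{sp}_{2p}$, defined on the Kauffman category with $r=-q^{2p+1}$ and $\delta=1-[2p+1]$ (\cite{Ha}, \cite[Section 3]{Hu}). Over $\Q(q)$, the image of $\KK(0,2s)$ has the same dimension as the space of $Sp_{2p}(\C)$-invariants in $(\C^{2p})^{\otimes2s}$. This dimension is $(2s-1)!!$ for $s\le p$ and $(2s-1)!!-1$ for $s=p+1$ (\cite{LZ1,LZ2}). The relation in degree $p+1$ is the quantum Pfaffian, studied in \cite{HX1,LZ2}. We only need one property of it.

\begin{lem}\label{pf}
For the parameters of $\mathfrak{sp}_{2p}$ over $\Q[q^{\pm1}]$, there is an element $\Pf\in\KK(0,2p+2)$ which is nonzero under every specialization of $q$ and satisfies $T_i\Pf=-q^{-1}\Pf$ for all $i$.
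\end{lem}

\begin{proof}
The kernel of the symplectic functor on the free module $\KK(0,2p+2)$ is a direct summand of rank one. Let $\Pf$ generate it. Every cap sends $\Pf$ into the kernel on $\KK(0,2p)$, which is zero. So the $T_i$ act on $\Pf$ by $q$ or by $-q^{-1}$, and all by the same scalar because of the braid relations.

At $q=1$ the $T_i$ generate an action of $\mathfrak S_{2p+2}$ over $\Q$. The module is generated by the diagram with $p+1$ adjacent cups, on which $T_1$ acts by $r^{-1}=-1$. It therefore has no trivial quotient, and hence no trivial submodule. This excludes the scalar $q$.
\end{proof}

\begin{lem}\label{kernel}
Let $K$ be a field of characteristic $0$ which is an $\A$-algebra, and suppose that $P_{N,n}(\zeta)=0$. Then $\varphi$ is not injective in some degree $k\le\min(n,N)$.
\end{lem}

\begin{proof}
By bending strands, it suffices to show that $\KK(0,2k)\to V_K^{\otimes2k}$ is not injective. Our hypotheses imply that $\zeta\ne\pm1$.

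\smallskip\noindent\emph{Case 1.} $\zeta^2=-1$. Then $N$ is even and $n>m$. For $p=m$, each number in \eqref{sp} specializes to $\zeta$ times the corresponding orthogonal $\theta_i$. So the two braidings coincide, and the cups and caps differ by scalars. As ranks cannot increase under specialization, the tangle vectors in $V_K^{\otimes(2m+2)}$ span a space of dimension less than $(2m+1)!!$. Take $k=m+1$.

\smallskip\noindent\emph{Case 2.} $\zeta^2\ne-1$. Choose $k$ with $N/2<k\le\min(n,N)$ and $\zeta^{2k-N}=-1$. Then $r=\zeta^{N-1}=-\zeta^{2k-1}$, and $\delta$ is determined by $r$ and $\zeta$. Thus our Kauffman category is also a specialization of the one for $\mathfrak{sp}_{2k-2}$. Let $x=\sum_wx_wv_w\in V_K^{\otimes2k}$ be the image of $\Pf$ under the \emph{orthogonal} functor. Then $(\beta_i+\zeta^{-1})x=0$ for all $i$. We claim that $x=0$.

For letters $h\ge j$, \eqref{R} shows that
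$$(\beta+\zeta^{-1})(v_h\otimes v_j)\in\eta\,v_h\otimes v_j+\sum_{i<h}v_i\otimes V_K,$$
where $\eta$ is $\zeta^{-1}$, $\zeta+\zeta^{-1}$ or $1+\zeta^{-1}$. In each case $\eta\neq 0$. The matrix of $\beta$ is symmetric. Hence, whenever $w_i\ge w_{i+1}$, the equation $(\beta_i+\zeta^{-1})x=0$ expresses $x_w$ through the coefficients of words that precede $w$ lexicographically, reading from the left. If $x\ne0$, the first word occurring in $x$ is therefore strictly increasing. This is impossible, since $2k>N$.
\end{proof}

\begin{lem}\label{summand}
For $k\le N$, the module $\End_{\UO_\A}(V_\A^{\otimes k})$ is a direct summand of $\End_\A(V_\A^{\otimes k})$, free of rank $(2k-1)!!$.
\end{lem}

\begin{proof}
After bending strands we may consider invariant linear forms on $V_\A^{\otimes2k}$. The canonical basis of $V$ consists of unit multiples of the $v_i$. By \cite[27.2, 27.3]{Lu}, the canonical basis of $V^{\otimes2k}$ is an $\A$-basis of $V_\A^{\otimes2k}$, and a subset of it spans the sum of the nontrivial isotypic components over $F$. So the $\U_\A$-invariant forms are spanned by part of the dual basis. For even $N$, $\sigma$ permutes the canonical basis of $V$ and commutes with the bar involution of the tensor power, so it permutes the canonical basis of $V^{\otimes 2k}$. The $\UO_\A$-invariant forms are then spanned by orbit sums. The rank is given by Theorem \ref{generic}.
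\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1} in the case where $P_{N,n}(\zeta)$ is not a unit.}
Suppose that $\varphi$ is surjective in degree $n$. An invariant $x\in V_K^{\otimes 2k}$ with $k\geq 1$ is recovered from $x\otimes c$ by capping positions $2k$ and $2k+1$. So \eqref{bend} shows that $\varphi$ is surjective in all degrees $k\le n$.

Let $\mathfrak m$ be a maximal ideal of $K$ containing $P_{N,n}(\zeta)$. By Lemma \ref{summand}, the matrix of $\varphi$ has full rank $(2k-1)!!$ over $K/\mathfrak m$ for every $k\le\min(n,N)$. The kernel of $\A\to K/\mathfrak m$ contains a prime factor $\Phi$ of $P_{N,n}$, which is a cyclotomic polynomial in $q$ or $q^{1/2}$. A minor that is nonzero in $K/\mathfrak m$ is nonzero modulo $\Phi$. Hence $\varphi$ is injective in all these degrees over the fraction field of $\A/(\Phi)$. This field has characteristic $0$, so we have contradicted Lemma \ref{kernel}.\qed

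\begin{cor}
Over a field, $\varphi$ is injective if and only if $n\le N$ and $P_{N,n}(\zeta)\ne0$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{main1} and Lemma \ref{summand}. If $n>N$, then $\varphi$ is not injective over $F$, and hence not over any field. If $P_{N,n}(\zeta)=0$, the argument just given shows that $\varphi$ is not injective on some subalgebra $\bb_{k,K}$ of $\bb_{n,K}$.
\end{proof}

\begin{rem}\label{psifail}
Let $N$ be even, let $n=2$ and let $K$ be a field with $\zeta^2=-1$. Then $\varphi$ is bijective, but $\psi$ is not surjective. Indeed, put $s=\binom{N+1}2$ and $a=\binom N2$. As in Case 1 above, $\beta$ and $cb$ coincide with the symplectic operators. Their centralizer therefore has dimension at least the generic symplectic value $s^2+(a-1)^2+1$. On the other hand $\dim\psi(\UO_K)$ is at most the generic orthogonal value $(s-1)^2+a^2+1$, which is smaller by $2N$.
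\end{rem}

\section{Proof of Theorem \ref{main2}}

In this section we prove the surjectivity of $\psi$. The use of tilting modules for double centralizer properties follows \cite{AR,DPS,HX2}. We give a direct argument, which also covers the extension by $\sigma$ in characteristic $2$. Until the final proof, $K$ is a field with $P_N(\zeta)\ne0$, and we drop the subscript $K$. The results of Section 4 are then available in all degrees.

Let $\Delta(\nu)$, $\nabla(\nu)$ and $T(\nu)$ be the Weyl, co-Weyl and indecomposable tilting $\U$-modules of highest weight $\nu$. We use the following facts, valid for every field and every $\zeta$. They follow from the quasi-heredity of generalized $q$-Schur algebras (\cite{Dt,Ri}) and from the tensor product theorem (\cite[27.3]{Lu}, \cite{Pa}).
\begin{itemize}
\item[(T1)] A maximal vector of weight $\nu$ generates a quotient of $\Delta(\nu)$. We have $\dim\Hom(\Delta(\nu),\nabla(\mu))=\delta_{\nu,\mu}$ and $\Ext^1(\Delta(\nu),\nabla(\mu))=0$.
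\item[(T2)] Tensor products of tilting modules are tilting. A tilting module with a unique highest weight $\nu$, of multiplicity one, has a Weyl filtration starting with the submodule $\Delta(\nu)$ and a co-Weyl filtration ending with the quotient $\nabla(\nu)$.
\item[(T3)] Let $X$ have a co-Weyl filtration and let $\Gamma$ be a saturated set of dominant weights. The largest submodule of $X$ whose dominant weights lie in $\Gamma$ is filtered by exactly those factors $\nabla(\nu)$ of $X$ with $\nu\in\Gamma$. Co-Weyl modules with equal or incomparable highest weights have no nonsplit extensions.
\end{itemize}

\begin{lem}\label{simple}
The modules $\Delta(\omega_l)$, $0\le l\le m$, are simple, and hence tilting.
\end{lem}

\begin{proof}
Let $\Sigma$ be the spin module of highest weight $\omega_m/2$. Let $X=\Sigma\otimes\Sigma$ or, for even $N$, also $X=\Sigma\otimes\sigma\Sigma$. Spin modules are minuscule, so $X$ is tilting. Its Weyl factors are distinct modules $\Delta(\omega_l)$, and each $l$ occurs for one choice of $X$.

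Fix such an $l$ and nonzero maps $\Delta(\omega_l)\to X\to\nabla(\omega_l)$. We claim that their composite is nonzero. This is clear if $N-2l\le2$, for then the weight $\omega_l$ has multiplicity one in $X$. Otherwise, consider the sum of the weight spaces of $X$ whose first $l$ coordinates equal $1$. It is a tensor product $\Sigma_1\otimes\Sigma_2$ of simple spin modules for the subalgebra of type $\mathfrak{so}_{N-2l}$. Our two maps give a nonzero invariant vector in it and a nonzero invariant form on it. By Schur's lemma these are nonzero multiples of the coevaluation and the evaluation. Their pairing is thus a nonzero multiple of the quantum dimension of $\Sigma_1$. This dimension is the product of the $\{j\}$ with $0<j<N-2l$ and $j\equiv N\pmod2$, and so it is nonzero in $K$.

By (T1) and (T2), the two maps come from maps $T(\omega_l)\to X\to T(\omega_l)$. The composite of these is nonzero on the highest weight space, hence invertible. So $T(\omega_l)$ is a summand of $X$ for each Weyl factor $\Delta(\omega_l)$ of $X$. Comparing dimensions gives $T(\omega_l)=\Delta(\omega_l)\cong\nabla(\omega_l)$, which is therefore simple.
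\end{proof}

Put $M=V^{\otimes n}$. It is a tilting module and is self-dual over $\UO$. For a weight $\mu$, let $\mu^+$ be the partition obtained by sorting the numbers $|\mu_i|$. We order partitions lexicographically. For a module $X$, let $X_{\le\nu}$ and $X_{<\nu}$ be the largest submodules all of whose weights satisfy $\mu^+\le\nu$ and $\mu^+<\nu$, respectively. Both conditions define saturated sets of dominant weights.

Let $\Pi$ be the set of partitions which are weights of maximal vectors of $M$. For $\nu\in\Pi$ with column heights $l_1\ge l_2\ge\cdots$, put
$$Q_\nu:=\U z_{l_1}\otimes\U z_{l_2}\otimes\cdots.$$
By Lemma \ref{simple} this is a tilting module, with highest weight space $Kz_\nu$. We define a $\UO$-module $Y_\nu$ according to three cases.
\begin{itemize}
\item[(I)] If $N$ is odd, then $Y_\nu=Q_\nu$.
\item[(II)] If $N$ is even and no admissible word of length $n$ and weight $\nu$ contains $m$ or $m'$, then $Y_\nu=Q_\nu$. This is $\sigma$-stable because $l_1<m$.
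\item[(III)] Otherwise $Y_\nu=\UO\otimes_\U Q_\nu$.
\end{itemize}

\begin{lem}\label{Y}
\begin{enumerate}
\item Each $Y_\nu$ is self-dual, and is both a submodule and a quotient of the $\UO$-module $M$.
\item For each partition $\nu$, the module $M_{\le\nu}$ is the sum of the images of all $\UO$-maps $Y_\kappa\to M$ with $\kappa\in\Pi$ and $\kappa\le\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The simple $\U$-module $\U z_l$ is self-dual, up to a twist by $\sigma$ when $l=N/2$. For even $N$ and $l<m$, its lowest weight vector involves neither $v_m$ nor $v_{m'}$ and is fixed by $\sigma$, so it is self-dual over $\UO$. The braiding allows us to reorder tensor factors. Hence $Y_\nu$ is self-dual in all three cases, and it suffices to embed $Y_\nu$ in $M$. Tensoring with powers of $c$, we see that it is enough to embed it in some $V^{\otimes s}$ with $s\le n$ and $s\equiv n\pmod 2$. By Lemma \ref{lead} there is an admissible word of length $n$ and weight $\nu$.

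In case (I), let $k=k(n)\in\{l_1,N-l_1\}$ for such a word. Counting letters by columns shows that $s=k+l_2+\cdots$ is as required, and $Q_\nu\cong\U z_k\otimes\U z_{l_2}\otimes\cdots\subset V^{\otimes s}$. In case (II) use $Q_\nu\subset V^{\otimes|\nu|}$. In case (III) with $l_1=m$ use $Q_\nu\oplus\sigma Q_\nu\subset V^{\otimes|\nu|}$.

There remains case (III) with $l:=l_1<m$. For some admissible word of length $n$ and weight $\nu$ the first column reaches height $m$, so we may take $s=N-l+l_2+\cdots$. Consider the word
$$w=1\,2\cdots(m-1)\;m'\,m\;(m-1)'\cdots(l+1)',$$
of length $N-l$ and weight $\omega_l$. Appending $(l+1)\cdots m\,m'\cdots1'$ gives a normal admissible word of weight $0$. By Lemma \ref{realize}(1) and repeated use of Lemma \ref{lead}(1), $w$ is the leading word of a maximal vector $\tilde z\in V^{\otimes(N-l)}$. As $w$ is not normal, Lemma \ref{lead}(3) shows that $\tilde z$ and $\sigma\tilde z$ are linearly independent. So $\U\tilde z$ and $\U\sigma\tilde z$ are distinct copies of the simple module $\Delta(\omega_l)$. With $Q'=\U\tilde z\otimes\U z_{l_2}\otimes\cdots$ we obtain $Y_\nu\cong Q'\oplus\sigma Q'\subset V^{\otimes s}$.

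(2) We first show that every maximal vector $x\in M$ of weight $\nu\in\Pi$ equals $g(z_\nu)$ for some $\UO$-map $g:Y_\nu\to M$. In cases (I) and (III), the map $\Delta(\nu)\to M$ given by $x$ extends to $Q_\nu$ by (T1) and (T2), and in case (III) we then induce. In case (II), Lemmas \ref{lead}(2) and \ref{realize}(2) and induction on the leading word give $x=\tau z_\nu$ for a tangle operator $\tau$.

By (T3), $M_{\le\nu}/M_{<\nu}$ is a direct sum of copies of $\nabla(\nu)$ and, for even $N$, of $\nabla(\sigma\nu)$. The highest weight vector of a copy of $\nabla(\nu)$ lifts to a vector $x\in M_{\le\nu}$ of weight $\nu$. This vector is maximal, since $(\nu+a\alpha_i)^+>\nu$ for $a\geq 1$. Choose $g$ as above. The space $\Hom(Q_\nu,\nabla(\nu))$ is spanned by a surjection, and $\Hom(Q_\nu,\nabla(\sigma\nu))=0$ if $\sigma\nu\ne\nu$. Hence $g(Q_\nu)$ maps onto the given copy of $\nabla(\nu)$. Applying $\sigma$ accounts for the copies of $\nabla(\sigma\nu)$. Induction on $\nu$ finishes the proof.
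\end{proof}

\begin{lem}\label{field}
Theorem \ref{main2} holds when $K$ is a field.
\end{lem}

\begin{proof}
Let $S=\End_{\bb_n}(M)$. By Theorem \ref{main1}, $S$ commutes with all of $\End_{\UO}(M)$. For $\nu\in\Pi$ choose an injection $\iota:Y_\nu\to M$ and a surjection $\varpi:M\to Y_\nu$. The image of $\iota\varpi$ is $S$-stable, so $\iota$ makes $Y_\nu$ into an $S$-module. Every $\UO$-map $g:M\to Y_\nu$ is $S$-linear, because $\iota g$ is. Every $\UO$-map $g:Y_\nu\to M$ is $S$-linear, because $g\varpi$ is.

Let $\xi\in S$ and $\nu\in\Pi$, and suppose that $\xi$ kills $Y_\kappa$ for all $\kappa<\nu$. We claim that some element $u\in\UO1_\nu\UO$ acts on $Y:=Y_\nu$ as $\xi$ does. Such an element kills all $Y_\kappa$ with $\kappa<\nu$, so $\xi-\psi(u)$ kills all $Y_\kappa$ with $\kappa\le\nu$. By induction, every element of $S$ is then congruent modulo $\psi(\UO)$ to one that kills all the $Y_\kappa$. The latter is zero by Lemma \ref{Y}(2). So it suffices to prove the claim.

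By Lemma \ref{Y}(2), $\xi$ kills $M_{<\nu}$, and hence it kills $Y_{<\nu}$. Next, $\xi M$ lies in the kernel of every $\UO$-map $M\to Y_\kappa$ with $\kappa<\nu$. By the dual of Lemma \ref{Y}(2), the intersection of these kernels is the submodule generated by the weight spaces with $\mu^+\ge\nu$. Applying $\varpi$ gives $\xi Y\subset Y':=\UO1_\nu Y$. Therefore
$$\xi|_Y\in\Hom_K(Y/Y_{<\nu},\,Y'),\qquad\text{where }Y_{<\nu}=\{x\in Y\mid1_\nu\UO x=0\}.$$

Suppose that $\dim 1_\nu Y=1$. Then the forms $x\mapsto 1_\nu u_2x$ with $u_2\in\UO$ span the dual of $Y/Y_{<\nu}$. So the operators $u_11_\nu u_2$ span $\Hom_K(Y/Y_{<\nu},Y')$, and the claim follows.

Otherwise we are in case (III) with $l_1<m$. Then $Y\cong Q_\nu\otimes K\langle\sigma\rangle$, where $\U$ acts on the first factor and $\sigma$ acts diagonally. The operator $1\otimes\sigma$ is a $\UO$-endomorphism of $Y$, so it commutes with $\xi$. Hence $\xi|_Y=\xi_0\otimes1+\xi_1\otimes\sigma$ with
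$$\xi_0,\xi_1\in\Hom_K\bigl(Q_\nu/(Q_\nu)_{<\nu},\,\U z_\nu\bigr).$$
By the preceding argument this space is the image of $\U1_\nu\U$. It is also stable under right multiplication by $\sigma$. So $\xi|_Y$ is the action of an element of $\U1_\nu\U+\U1_\nu\U\sigma$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.}
Let $R=\A[P_N(q)^{-1}]$ and $\mathcal E=\End_R(V_R^{\otimes n})$. As $R$ is noetherian, $\psi(\UO_R)$ is the image of a map $R^d\to\mathcal E$. Consider the complex of finite free $R$-modules
\begin{equation}\label{complex}
R^d\longrightarrow\mathcal E\ar{\partial}\mathcal E^{2(n-1)},
\end{equation}
where $\partial$ takes commutators with the $\varphi(T_i)$ and $\varphi(E_i)$. By Lemma \ref{field} it is exact over each residue field of $R$.

Localize at a prime. Lifting a basis, we can write $\mathcal E=G\oplus G'$, where $G$ lies in the image of $R^d$ and reduces to the kernel of $\partial$ over the residue field. Then $\partial G=0$. The map $\partial|_{G'}$ is injective over the residue field, and hence split injective. So \eqref{complex} is locally split exact, and it remains exact after tensoring with any commutative $R$-algebra $K$. This is the assertion of the theorem.\qed

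\medskip
The cokernel of the transpose of $\partial$ is the degree $n$ part $A_K(n)$ of the bialgebra attached to $\{\beta,cb\}$ by the generalized Faddeev--Reshetikhin--Takhtajan construction (\cite{FRT}, \cite[Section 3]{Hu}). The splitting of \eqref{complex} therefore has the following consequence.

\begin{cor}
Let $R=\A[P_N(q)^{-1}]$ and let $K$ be a commutative $R$-algebra. The orthogonal $q$-Schur algebra $S_K(n):=\End_{\bb_{n,K}}(V_K^{\otimes n})$ is a projective $K$-module, and $S_R(n)\otimes_RK\cong S_K(n)$. Moreover, $A_K(n)\cong S_K(n)^*$, and the natural map $A_K(n)\to\UO_K^*$ is injective.
\end{cor}

\end{document}
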